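# Line shape and resolution of dissipative spectral control in disordered chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pair dissipators with a tunable phase $\alpha$ steer a particle on a disordered chain towards the energy $-2\cos\alpha$. We prove that this control survives the thermodynamic limit, and we determine its resolution. For weak disorder of variance $\sigma^2$ and weak dephasing $\gamma_d$, the energy distribution of the asymptotic state is a Lorentzian of half-width $[(\sigma^2\sin\alpha+2\gamma_d\sin^2\alpha)/\gamma]^{1/2}$, where $\gamma$ is the pair dissipation rate. The law extends to correlated and quasiperiodic potentials. For arbitrary disorder and large $\gamma$, the distribution approaches the spectral function of the dark plane wave, uniformly in the system size. Finally, sharing the same total rate among pairs up to distance $R$ narrows the line by a factor of order $R$, which is optimal for these dissipators.

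*Introduction. –* Dephasing erases Anderson localization [1] from the long-time state of a lattice particle and leaves the maximally mixed state. Engineered dissipation can have the opposite effect. The pair dissipators of Ref. [2] lock the relative phase of neighboring sites, and Yusipov *et al.* [3] found that they populate selected Anderson modes. They also obtained the approximate profile $(2-E)/(2+E)$ for selection at the lower band edge.

Vershinina *et al.* [4] then showed numerically, for up to 100 sites, that a phase parameter moves the selected region through the whole spectrum and that the selection tolerates dephasing. They attributed this to the Fourier content of the modes. Later work observed ballistic quantum trajectories [5] and applied the scheme, also with longer pairs, to quasiperiodic, three-dimensional and flat-band lattices [6–8]. Klausen and Warzel [9] proved exponential decay of stationary coherences under dephasing or strong disorder. For disorder-free hard-core models with dephasing, stationary correlations are known exactly [10]. To our knowledge, none of these results gives the shape or width of the selected line inside the band of a disordered chain, or shows that the line stays narrow as the chain grows.

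In this paper we answer both questions. Theorem 1 proves the Fourier picture of Ref. [4] for strong dissipation and any bounded potential. Theorem 2, the main result, gives the exact line shape for weak disorder. Theorem 3 uses it to design a sharper control. We use quantum jumps [12] and a weak-disorder expansion of a logarithmic derivative, as in Ref. [13]. The idea that a nearly dark state is populated in proportion to its lifetime comes from subrecoil cooling [14].

*Pair dissipators on a ring. –* A particle on a ring of $N>2R$ sites has the Hamiltonian $H=H_0+\epsilon$. Here $H_0=-\sum_y(|y\rangle\langle y+1|+\text{h.c.})$, and the on-site energies satisfy $|\epsilon_y|\le W/2$. An asymptotic state is any density matrix that solves

$$0=-i[H,\varrho]+\sum_{r=1}^R\gamma_r\sum_y\mathcal D[V_{y,r}]\varrho+\gamma_d\sum_y\mathcal D[\,|y\rangle\langle y|\,]\varrho ,\tag{1}$$

where $\mathcal D[V]\varrho=V\varrho V^\dagger-\frac12\{V^\dagger V,\varrho\}$ and

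$$V_{y,r}=\big(|y\rangle+e^{ir\alpha}|y+r\rangle\big)\big(\langle y|-e^{-ir\alpha}\langle y+r|\big).\tag{2}$$

We assume $\gamma_1>0$ and allow $\gamma_d=0$. The model of Ref. [4] has $R=1$. Put

$$\gamma=\sum_r\gamma_r,\qquad D=\sum_r r^2\gamma_r,\qquad E_\alpha=-2\cos\alpha,\qquad v=2\sin\alpha .$$

We remove a factor $e^{i\alpha y}$ from all wave functions. This eliminates $\alpha$ from Eq. (2), and wave functions now obey $\psi_{y+N}=e^{-i\alpha N}\psi_y$. In terms of $p=k-\alpha\in(-\pi,\pi]$, the operator $H_0$ has the symbol $E(p)=-2\cos(\alpha+p)$. We also need

$$\lambda(p)=4\sum_r\gamma_r\sin^2\frac{rp}2,\qquad g(p)=E_\alpha-E(p)+i\lambda(p).\tag{3}$$

The first is the symbol of $\Lambda=\frac12\sum\gamma_rV_{y,r}^\dagger V_{y,r}$.

Write $(\nabla\psi)_y=\psi_{y+1}-\psi_y$, $K=\nabla^\dagger\nabla=2-2\cos p$, $n_y=\varrho_{yy}$ and $\langle O\rangle=\operatorname{Tr}\varrho O$. Applying the Cauchy–Schwarz inequality to the rows of $\sqrt\varrho$ gives

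$$\sum_y|\varrho_{y+m,y}-n_y|\le|m|\langle K\rangle^{1/2},\qquad \sum_y|n_{y+1}-n_y|\le2\langle K\rangle^{1/2}.\tag{4}$$

**Lemma.** *For $0<\alpha<\pi$,*

$$\sum_y|n_y-1/N|\le 4(1+D)\langle K\rangle^{1/2}/v .\tag{5}$$

*If $R=1$, the factor $1+D$ can be omitted.*

*Proof.* Each $V_{y,r}$ exchanges the populations of its two sites symmetrically at rate $\gamma_r$ (see also Ref. [11]). Stationarity therefore makes the current

$$J=j_y+\sum_r\gamma_r\sum_{l=y-r+1}^{y}(n_l-n_{l+r}),\qquad j_y=2\operatorname{Im}(e^{i\alpha}\varrho_{y+1,y}),$$

independent of $y$. By Eq. (4), $\sum_y|j_y-vn_y|\le2\langle K\rangle^{1/2}$. Hence $x_y=n_y-J/v$ satisfies $v\|x\|_1\le2(1+D)\langle K\rangle^{1/2}$. For $R=1$ we have $(v+\gamma)x_y-\gamma x_{y+1}=vn_y-j_y$, which gives $v\|x\|_1\le2\langle K\rangle^{1/2}$. Since $\sum_y n_y=1$, the left side of Eq. (5) is at most $2\|x\|_1$. ∎

*Control at arbitrary disorder. –* Let $E_q$ and $|q\rangle$ be the eigenvalues and eigenvectors of $H$. Let $|k\rangle$ be a plane wave of the ring with wave number closest to $\alpha$.

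**Theorem 1.** *Let $R=1$ and $p_0=\sqrt{(W+\gamma_d)/\gamma}+\pi/N$. There is an absolute constant $C$ such that, for every potential and every asymptotic state, the probability of $|p|\ge\Delta$ is at most $Cp_0/\Delta$. If $0<\alpha<\pi$, then also $\sum_y|n_y-1/N|\le C\sqrt{p_0}/v$ and*

$$\Big|\sum_q\big(\varrho_{qq}-|\langle q|k\rangle|^2\big)e^{iE_qt}\Big|\le C(1+|t|)^2\sqrt{p_0}/v .\tag{6}$$

Thus, as $\gamma$ and $N$ grow in any order, the energy distribution approaches the spectral density of Fourier coefficients that was plotted in Ref. [4].

*Proof.* The claims are trivial for $p_0>1$, so let $p_0\le1$. Take $F=(K+\Delta^2)^{-1}$ with $p_0\le\Delta\le\pi$. Put $\bar F=N^{-1}\sum_pF$ and $m_F=N^{-1}\sum_p(4-K)F$. Then $\sum_yV_{y,1}^\dagger FV_{y,1}=m_FK$, so stationarity of $\langle F\rangle$ reads

$$\gamma m_F\langle K\rangle-2\gamma\langle KF\rangle=\gamma_d(\langle F\rangle-\bar F)-\langle i[\epsilon,F]\rangle .$$

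Since $0\le F\le\Delta^{-2}$, it follows that

$$|m_F\langle K\rangle-2\langle KF\rangle|\le p_0^2/\Delta^2 .\tag{7}$$

First choose $\Delta=p_0$. At least $Np_0/2\pi$ allowed momenta have $|p|\le p_0$, so $m_F\ge3/(4\pi p_0)$. As $KF\le1$, Eq. (7) gives $\langle K\rangle\le4\pi p_0$. For general $\Delta$ we have $m_F\le C/\Delta$, hence $\langle KF\rangle\le Cp_0/\Delta$. This proves the momentum bound, and the Lemma gives the density bound.

Equations (4) and (5) show that the $m$th diagonal of $\varrho-|k\rangle\langle k|$ has $\ell^1$ norm at most $C(1+|m|)\sqrt{p_0}/v$. The entries of $e^{iHt}$ at distance $|m|$ are at most $\min(1,e^{3|t|-|m|})$. Indeed, conjugating $H$ by $e^{\operatorname{dist}(\cdot,y)}$ produces an anti-Hermitian part of norm at most $2\sinh1<3$. Summing over $m$ gives Eq. (6). ∎

*Line shape at weak disorder. –* Now fix $\alpha\in(0,\pi)$ and the rates $\gamma_r$. Let $\epsilon_y=W\theta_y$ for $1\le y\le N$, where $\theta$ is a real stationary ergodic sequence with $|\theta_y|\le\frac12$, zero mean and nonzero variance. Define its power spectrum $S$ by $\mathbb E\,\theta_0\theta_m=\int e^{ipm}S(dp)$. Ergodicity gives $S(\{0\})=0$. We assume also $S(\{\pm2\alpha\})=0$, which excludes an exact Bragg resonance. Set

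$$\Gamma=2W^2\int\frac{\lambda(p)}{|g(p)|^2}\,S(dp),\qquad w^2=\frac{v^2(\Gamma+\gamma_d)}{2D}.\tag{8}$$

The integrand is continuous and positive, so $w$ is comparable to $W+\sqrt{\gamma_d}$.

**Theorem 2.** *Let $W\to0$, $\gamma_d\to0$ and $N\to\infty$ in any way such that $Nw\to\infty$. For any choice of asymptotic states, the distributions of $(H-E_\alpha)/w$ and of $vp/w$ converge weakly, in probability over the disorder, to the standard Cauchy law. In particular, for every bounded continuous $f$,*

$$\sum_q\varrho_{qq}\,f\Big(\frac{E_q-E_\alpha}{w}\Big)\longrightarrow\frac1\pi\int\frac{f(t)\,dt}{1+t^2}.\tag{9}$$

*Moreover, $\sum_y|n_y-1/N|=O(\sqrt w)$ with probability tending to one.*

There is no upper restriction on $N$, so the limit $N\to\infty$ may be taken first.

For $R=1$ the integrand in Eq. (8) is $\frac\gamma4[\sin^2(\alpha+p/2)+\gamma^2\sin^2(p/2)]^{-1}$. The bracket is a quadratic form in $(\cos\frac p2,\sin\frac p2)$ with determinant $\gamma^2\sin^2\alpha$. The mean of its inverse is therefore $1/(\gamma\sin\alpha)$. For independent site energies of variance $\sigma^2$, with $\sigma^2=W^2/12$ in Ref. [4], we obtain

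$$\boxed{\ \Gamma=\frac{\sigma^2}{2\sin\alpha},\qquad w=\sqrt{\frac{\sigma^2\sin\alpha+2\gamma_d\sin^2\alpha}{\gamma}}\ }\tag{10}$$

Disorder thus acts as extra dephasing, at a rate that does not depend on $\gamma$. The resolution is unaffected by true dephasing precisely when $\gamma_d\ll\sigma^2/v$. For the Aubry–André potential $\theta_y=\frac12\cos(\Omega y+\varphi)$, with $\Omega/2\pi$ irrational and $\varphi$ uniform, Eq. (8) gives instead

$$\Gamma=\frac{\gamma W^2}{32}\sum_\pm\Big[\sin^2\Big(\alpha\pm\frac\Omega2\Big)+\gamma^2\sin^2\frac\Omega2\Big]^{-1}.$$

*Proof of the line shape. –* The plan is to decompose $\varrho$ into waves emitted by quantum jumps, and then to compute how fast each wave is absorbed. Constants $c,C$ do not depend on $N$, $W$, $\gamma_d$ or the realization. We assume that $\gamma_d>0$ or that $\epsilon$ is not constant, which holds with probability tending to one.

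**(i) Emitted waves.** Let $H_e=H-i\Lambda-i\gamma_d/2$. Equation (1) can be written as

$$i(H_e\varrho-\varrho H_e^\dagger)=\sum_\xi\nu_\xi|\xi\rangle\langle\xi| .$$

Here $\xi$ runs over the vectors $|x\rangle$ and $(|x\rangle+|x+r\rangle)/\sqrt2$. The jump rates $\nu_\xi\ge0$ depend on $\varrho$, and their sum is

$$\nu=2\langle\Lambda\rangle+\gamma_d\ge2\gamma_1\langle K\rangle .$$

A real eigenvalue of $H_e$ would require $\gamma_d=0$ and a constant eigenvector, hence a constant potential. So $e^{-iH_et}$ decays. Integrating over time and using Plancherel's theorem, we get

$$\varrho=\int|\psi\rangle\langle\psi|\,d\mu,\qquad \psi=A^{-1}\xi,\qquad A=E_\alpha+\omega-H_e=g+\omega+\tfrac i2\gamma_d-\epsilon .\tag{11}$$

The symbol $\int d\mu$ stands for $\sum_\xi\nu_\xi\int d\omega/2\pi$.

Fix a small $\omega_0>0$. The function $g(p)$ is real only at $p=0$, where it vanishes. Therefore $\|\psi\|\le C/|\omega|$ for real $|\omega|\ge\omega_0$ and small $w$.

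**(ii) The slowly varying solution.** Extend $\epsilon$ periodically to $\mathbb Z$. Allow complex $|\omega|\le2\omega_0$ and put $\delta=|\omega|+w$. Factor $g=b\nabla$. The trigonometric polynomial $b(p)=g(p)/(e^{ip}-1)$ has no real zeros, and $b(0)=iv$. Thus $b^{-1}$ is convolution with an exponentially decaying kernel.

With $\phi_{y+1}=(1+u_y)\phi_y$, the equation $A\phi=0$ becomes

$$bu+O(\|u\|_\infty^2)=\epsilon-\omega-\tfrac i2\gamma_d .$$

The nonlinear term is an analytic function of finitely many neighboring $u_l$. For small $\omega_0$, the contraction principle gives an $N$-periodic solution that is analytic in $\omega$ and satisfies

$$u_y=i\omega/v+h_y+O(\delta^2),\qquad h=b^{-1}\epsilon,\qquad\|h\|_\infty\le CW.\tag{12}$$

The imaginary part of $\bar\phi_y(A\phi)_y=0$ is the flux balance

$$I_y-I_{y+1}=\kappa_y|\phi_y|^2,\qquad \kappa_y=2\sum_r\gamma_r\Big|\frac{\phi_{y+r}}{\phi_y}-1\Big|^2+\gamma_d+2\operatorname{Im}\omega ,\tag{13}$$

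where

$$I_y=2\operatorname{Im}(e^{i\alpha}\bar\phi_{y-1}\phi_y)+\sum_r\gamma_r\sum_{l=y-r}^{y-1}\big(|\phi_l|^2-|\phi_{l+r}|^2-|\phi_{l+r}-\phi_l|^2\big).$$

By Eq. (12), $I_y=(v+O(\delta))|\phi_y|^2$.

The round-trip factor $z(\omega)=e^{i\alpha N}\phi_{y+N}/\phi_y$ is analytic and independent of $y$, and $I_{y+N}=|z|^2I_y$. For $\operatorname{Im}\omega\ge0$, Eq. (13) gives

$$|z|\le\exp\Big(-c\sum_{y=1}^N\kappa_y\Big)\le e^{-cN\operatorname{Im}\omega}.\tag{14}$$

For real $\omega$ we still have $|z|<1$, because $\kappa\equiv0$ would force $\gamma_d=0$ and a constant potential.

For real $\omega$, Eq. (12) gives $\kappa_y\le C\delta^2$. It also gives $\kappa_y\ge c\omega^2$ when $|\omega|\ge M_0w$, with $M_0$ a large constant. If we normalize $\phi_x=1$, Eq. (13) then implies

$$c\,e^{-C\delta^2(y-x)}\le|\phi_y|^2\le C\qquad(y\ge x).\tag{15}$$

**(iii) Each emitted wave follows $\phi$.** Take real $|\omega|\le\omega_0$ and a source $\xi$ located at $x$. Put $\Phi=\operatorname{diag}(\phi)$, with $\phi_x=1$.

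The banded matrix $\Phi^{-1}A\Phi$ annihilates constants and differs from $g$ by $O(\delta)$. It therefore equals $B\nabla$ with a banded $B=b+O(\delta)$. A Neumann series shows that $B^{-1}-b^{-1}$ has entries $O(\delta e^{-a|y-l|})$ for a fixed $a>0$, chosen smaller than the decay rate of $b^{-1}$. A solution of $A\psi=\xi$ on $\mathbb Z$ is

$$\phi_y\sum_{l<y}(B^{-1}\Phi^{-1}\xi)_l=\beta\,\phi_y\mathbf 1_{y\ge x}+O(e^{-a|y-x|/2}).$$

Here we used $|\phi_y|\le e^{C\delta|y-x|}$ with $\omega_0$ small. The amplitude obeys $|\beta|^2=c_\xi/v^2+O(\delta)$, where $c_\xi=|\sum_l\xi_l|^2\in\{1,2\}$.

Since $|z|<1$, this solution is summable. Adding its translates by multiples of $N$, with the boundary phases, gives the solution $\psi$ on the ring. Consequently $\|\psi-\tilde\psi\|\le C$, where

$$\tilde\psi_y=\frac{\beta\phi_y}{1-z},\qquad x\le y<x+N .$$

Set $\tilde\psi=0$ for $|\omega|>\omega_0$. Then

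$$\int\|\psi-\tilde\psi\|^2d\mu\le C\nu .\tag{16}$$

Summing Eq. (13) once around the ring yields, for $|\omega|\le\omega_0$,

$$\sum_y\kappa_y|\tilde\psi_y|^2=\Big(\frac{c_\xi}v+O(\delta)\Big)\Pi(\omega),\qquad\Pi=\frac{1-|z|^2}{|1-z|^2}.\tag{17}$$

**(iv) Ring resonances average out.** For each $f\in C_c^\infty(\mathbb R)$, uniformly in real $|\omega_1|\le\omega_0$,

$$\int f(t)\,\Pi(\omega_1+wt)\,dt=\int f(t)\,dt+O\big((Nw)^{-2}\big).\tag{18}$$

To prove this, write $\Pi=1+2\operatorname{Re}\sum_{n\ge1}z^n$. Extend $f$ to $t+is$ as $f(t)+isf'(t)$ times a smooth cutoff that equals one near $s=0$ and vanishes for $s\ge1$. The $\bar\partial$ derivative of this almost analytic extension is $O(s)$. Green's formula and Eq. (14) bound $|\int fz^n\,dt|$ by

$$C\int_0^1 s\,e^{-cnNws}\,ds\le C(nNw)^{-2}.$$

Summing over $n$ proves Eq. (18). In particular, the integral of $\Pi$ over any interval of length $w$ in $[-\omega_0,\omega_0]$ is $O(w)$.

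**(v) Tails and density.** For $|\omega|\le w$, Eq. (17) gives $\|\tilde\psi\|^2\ge c\Pi/w^2$. Together with Eqs. (16) and (18) and $\operatorname{Tr}\varrho=1$, this gives

$$c\nu/w\le\int\|\tilde\psi\|^2d\mu\le2+C\nu .$$

Hence $\nu\le Cw$ and $\langle K\rangle\le Cw$. The Lemma now proves the density statement of the theorem.

For $M\ge M_0$, the bound $\kappa_y\ge c\omega^2$ gives

$$\int_{|\omega|>Mw}\|\tilde\psi\|^2d\mu\le C\nu\int_{Mw<|\omega|<\omega_0}\frac{\Pi\,d\omega}{\omega^2}\le\frac CM .\tag{19}$$

By Eq. (16), $\int|\tilde\psi\rangle\langle\tilde\psi|\,d\mu$ differs from $\varrho$ by $O(\sqrt w)$ in trace norm. Its density is therefore also nearly uniform, and every nonnegative sequence $d_y$ obeys

$$\int\sum_yd_y|\tilde\psi_y|^2\,d\mu\le\frac1N\sum_yd_y+C\|d\|_\infty\sqrt w .\tag{20}$$

This inequality holds even when $d$ depends on the potential. It shows that atypical regions of the ring carry little weight, however long the ring is.

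**(vi) The absorption rate self-averages.** Fix $M$ and let $|\omega|\le Mw$. Constants may now depend on $M$. By Eq. (15),

$$\max_y|\tilde\psi_y|^2\le C(w^2+N^{-1})\|\tilde\psi\|^2 .\tag{21}$$

Put $h^{(r)}_y=h_y+\dots+h_{y+r-1}$. Equations (12) and (13) give

$$\kappa_y=\frac{2D\omega^2}{v^2}+\gamma_d+2\sum_r\gamma_r|h_y^{(r)}|^2+\frac{4\omega}v\sum_rr\gamma_r\operatorname{Im}h_y^{(r)}+O(w^3).$$

The sequence $h^{(r)}$ is $\epsilon$ filtered by the symbol $(e^{irp}-1)/g(p)$. Thus the first sum, including its factor 2, has mean $\Gamma$, and the second has mean zero. Periodization changes these sequences only by terms that decay exponentially away from the sites $1$ and $N$.

Let $\bar\kappa_y$ be the average of $\kappa$ over the $L$ sites starting at $y$. By the ergodic theorem,

$$|\bar\kappa_y-\kappa(\omega)|\le Cw^2(d_y+w),\qquad\kappa(\omega)=\frac{2D}{v^2}(\omega^2+w^2).$$

Here $0\le d_y\le C$ depends only on $\theta$, $N$ and $L$. The expectation of $N^{-1}\sum_yd_y$ tends to zero as $N\to\infty$ and then $L\to\infty$.

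For fixed $L$, the weight $|\tilde\psi_y|^2$ changes by a factor $1+O(Lw)$ over $L$ sites. The only exception is a window containing the source, and there Eq. (21) applies. Replacing $\kappa_y$ by $\bar\kappa_y$ in Eq. (17) therefore costs $o(w^2)\|\tilde\psi\|^2$.

Divide Eq. (17) by $\kappa(\omega)\ge cw^2$, integrate, use Eq. (20), and finally let $L\to\infty$. The result is

$$\int_{|\omega|\le Mw}\Big|\,\|\tilde\psi\|^2-\frac{c_\xi\Pi(\omega)}{v\,\kappa(\omega)}\Big|\,d\mu\longrightarrow0\tag{22}$$

in probability.

Consider the distribution of $t=\omega/w$ under the measure $\|\tilde\psi\|^2d\mu$. By Eqs. (18) and (22), on compact sets it is asymptotic to $Z\,dt/(1+t^2)$, with a single bounded factor $Z$. Its total mass tends to one and its tails obey Eq. (19). Hence $Z\to1/\pi$, and the distribution converges to the Cauchy law.

**(vii) From frequency to momentum.** Fix $t>0$ and let $m=\lfloor tv/w\rfloor$. For $|\omega|\le Mw$ and $x\le y<x+N-m$, Eq. (12) gives

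$$\tilde\psi_{y+m}/\tilde\psi_y=\exp\big(it\omega/w+h^{(m)}_y+O(w)\big).$$

The remaining $m$ sites are negligible by Eq. (21), because $m(w^2+N^{-1})\to0$.

The quantity $h^{(m)}_y$ is bounded, since $mW=O(1)$. It equals $mW$ times an ergodic average of mean zero, so $N^{-1}\sum_y|h_y^{(m)}|\to0$ in probability. Equations (19) and (20) now give

$$\langle e^{imp}\rangle=\sum_y\varrho_{y+m,y}=\int e^{it\omega/w}\|\tilde\psi\|^2d\mu+o(1)\longrightarrow e^{-t}.\tag{23}$$

Rounding $m$ has no effect, because $\langle|p|\rangle\le C\langle K\rangle^{1/2}\to0$. So $vp/w$ converges to the Cauchy law. Since $E(p)=E_\alpha+vp+O(p^2)$, the same holds for $(H_0-E_\alpha)/w$.

**(viii) From $H_0$ to $H$.** The potential is as large as the line width, so this step needs a separate argument. Fix $\zeta$ with $\operatorname{Im}\zeta>0$. Let $G$ and $G_0$ be the resolvents of $H$ and $H_0$ at $E_\alpha+w\zeta$, and put $Y=wG_0\sqrt\varrho$. We have $G-G_0=-(1-G\epsilon)G_0\epsilon G_0$ and $\|G\epsilon\|\le C$. With $\|\cdot\|_2$ the Hilbert–Schmidt norm, it follows that

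$$|w\langle G-G_0\rangle|\le C\|G_0\epsilon Y\|_2,\qquad\|Y\|_2\le C,\qquad\|\nabla Y\|_2\le C\sqrt w .$$

On $\mathbb Z$, the free resolvent has entries $O(e^{-cw|y-l|})$. On the ring, $wG_0$ is therefore dominated by a convolution kernel of bounded $\ell^1$ norm. By Eq. (5), the squared row norms of $Y$ then satisfy the analogue of Eq. (20), up to a constant factor.

For fixed $\tau>0$, define the periodic sequence $\chi=(H_0-E_\alpha-i\tau)^{-1}\epsilon$. This is a regularized corrector of the kind used in homogenization [15], and $\|\chi\|_\infty\le C_\tau W$. The discrete product rule gives

$$\epsilon Y=(H_0-E_\alpha)(\chi Y)-i\tau\chi Y+\mathcal R,\qquad\|\mathcal R\|_2\le2\|\chi\|_\infty\|\nabla Y\|_2 .$$

Using $\|G_0(H_0-E_\alpha)\|\le C$ and $\|G_0\|\le C/w$, we obtain

$$\|G_0\epsilon Y\|_2^2\le C_\tau\sqrt w+\frac CN\sum_y\Big|\frac{\tau\chi_y}{W}\Big|^2 .$$

As $N\to\infty$, the expectation of the last term tends to

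$$C\int\frac{\tau^2\,S(dp)}{(E(p)-E_\alpha)^2+\tau^2}.$$

As $\tau\to0$, this tends to $C\,S(\{0,-2\alpha\})=0$. Hence $w\langle G-G_0\rangle\to0$ in probability. The rescaled distributions of $H$ and $H_0$ have the same limiting Stieltjes transform, which proves Eq. (9). ∎

*Narrowing the line. –* We now fix the total rate $\gamma$ and ask how it should be shared among the pair distances. The dissipators remain two-site operators with the single control phase $\alpha$, and they use no information about the disorder realization.

**Theorem 3.** *Let the site energies be independent with variance $\sigma^2$. For any rates with sum $\gamma$ and range at most $R$, the half-width in Theorem 2 satisfies*

$$w^2\ge\frac{v^2}{2\gamma R^2}\Big[\frac{4\sigma^2}{\pi^3}\arctan\frac{\pi\gamma R}2+\gamma_d\Big].\tag{24}$$

*For equal rates $\gamma_r=\gamma/R$ and $R\ge2\pi/v$, it satisfies*

$$w^2\le\frac{3v^2}{2\gamma R^2}\Big[\sigma^2\Big(\frac{\pi^2}{2v}+\frac2\gamma\Big)+\gamma_d\Big].\tag{25}$$

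*The optimal half-width is therefore of order $(\sigma+\sqrt{\gamma_d})/R$ at fixed $\alpha$ and $\gamma$.*

*Proof.* Here $\Gamma=(\sigma^2/\pi)\int_{-\pi}^\pi\lambda|g|^{-2}dp$. For $|p|\le\pi/R$ and any rates,

$$4Dp^2/\pi^2\le\lambda\le Dp^2,\qquad|E(p)-E_\alpha|\le2|p| .$$

The integrand on this interval is thus at least $(4/\pi^2)D/(4+D^2p^2)$. This gives $\Gamma\ge(4\sigma^2/\pi^3)\arctan(\pi D/2R)$. Since $\arctan(s)/s$ decreases and $D\le\gamma R^2$, Eq. (24) follows.

For equal rates, $D\ge\gamma R^2/3$. On $|p|\le\pi/R\le v/2$ we have $|E(p)-E_\alpha|\ge v|p|/2$. This interval therefore contributes at most

$$\int_{\mathbb R}\frac{D\,dp}{v^2/4+16D^2p^2/\pi^4}=\frac{\pi^3}{2v}$$

to the integral. On the rest of the Brillouin zone, $\sum_{r=1}^R\cos rp\le1/(2|\sin(p/2)|)\le R/2$. There $\lambda\ge\gamma$, so the integrand is at most $1/\gamma$. Adding the two contributions proves Eq. (25). ∎

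*Conclusions. –* Inside the band, the spectral control found numerically in Ref. [4] persists in arbitrarily long chains. At weak disorder it produces a Lorentzian line whose width is given in closed form by Eqs. (8) and (10). The selected state is narrow in energy but has a nearly uniform density. By Eq. (23), its coherence length is $v/w$. This is at most of order $1/W$, much shorter than the Anderson localization length, which is of order $1/W^2$. Longer pairs reduce the width by any prescribed factor without increasing the total rate.

Theorems 2 and 3 concern the weak-disorder limit at fixed rates and fixed range. They do not cover the regime $\gamma\lesssim\sigma^2$, which contains the disordered examples of Ref. [4], or a range that grows with $1/W$. At the band edges $\alpha=0,\pi$ we have proved only the momentum bound of Theorem 1. The flat-band protocol of Ref. [4] is not treated here.
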